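\documentclass[11pt,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Existence of the umbilic shock in two-species driven systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The U-shock is a sharp interface which Popkov and Sch\"utz found in simulations of a bidirectional two-chain exclusion process and attributed to an isolated umbilic point. We derive its existence from the master equation. For the two-chain model on the infinite lattice we prove that a microscopically sharp shock, stationary in its own frame and carrying more than the umbilic current, exists if and only if the interaction parameter satisfies $Q<-3/4$. The current of the shock we construct lies within $9\%$ of the conjectured value and is too large for any Lax shock of the same orientation. For open chains we obtain lower bounds on the current at every system size, and the critical exponent $1/2$. Finally, we prove that an isolated umbilic point of maximal current produces a U-shock in a general class of reflection-symmetric lattice gases with product measures. No hydrodynamic limit, added viscosity or integrability is assumed.
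\end{abstract}

\maketitle

\section{Introduction}

Driven lattice gases are among the few many-body systems in which collective behaviour far from equilibrium can be traced back to microscopic rules \cite{Liggett,KL}. Already in one dimension they display phase transitions induced by the boundaries \cite{Krug}. With one conserved species the selected state follows from the extrema of the current-density relation \cite{Hager}. With several species the selection involves interacting waves, and is usually studied through the Euler equations \cite{CZ,SZ}.

The most prominent of these waves are shocks. Their sharpness on the lattice scale has been proved for the asymmetric exclusion process by coupling \cite{FKS} and by exact solution \cite{DJLS}, and exact shock measures are known for special two-species rates \cite{RS}. A generic two-species model has neither an order-preserving coupling nor an exact shock measure. The standard derivation of its Euler equations stops when shocks form \cite{TV}, and the method of Ref.~\cite{FT} passes this point by adding a diverging microscopic viscosity.

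Popkov and Sch\"utz \cite{PS} observed in a two-chain model a shock which violates the Lax stability conditions \cite{Lax}, and named it the U-shock. They inferred its threshold, densities and current from a selection argument, and conjectured that it appears in bidirectional models whenever an umbilic point becomes isolated. Its domain in the phase diagram was then mapped by simulation and mean-field theory \cite{Popkov}, and fluctuations at umbilic points have been studied numerically \cite{SKP}. A related interface is seen in simulations of one-species models with two current maxima \cite{Krug,AM}. As far as we know, the existence of the U-shock has not been proved in any two-species lattice gas.

Here we give such a proof, for the unmodified model of Ref.~\cite{PS} in the whole range $-1<Q<-3/4$, and for a general class of models. It rests on two facts about the height function. An exact identity forces the bottom of a height valley to rise faster than the umbilic current allows. An entropy estimate shows that a flat bottom cannot rise so fast. The valley must therefore keep a corner, and this corner is the shock. The method bounds the current from both sides but does not give its exact value.

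Sec.~\ref{model} defines the model and the U-shock and states the result. Sec.~\ref{current} derives it from the current through a density step. Sec.~\ref{general} treats general bidirectional models. The probabilistic arguments are carried out in the Appendices.

\section{The model and a microscopic definition of the U-shock}
\label{model}

Site $k$ carries occupation numbers $n_k,m_k\in\{0,1\}$ of right and left movers. A right mover jumps from $k$ to $k+1$ if $n_{k+1}=0$. The rate is $\gamma=1+Q>0$ if $m_k=1$ and $m_{k+1}=0$, and $1$ otherwise. Left movers obey the mirror image of this rule. We use the charges $\sigma_k=n_k-m_k$ and $\tau_k=n_k+m_k-1$. In terms of the particle densities $u,v$ their densities are $p=u-v$ and $q=u+v-1$. The stationary current $j(p,q)$ of $\sigma$ counts the jumps of both species.

With $\kappa=\gamma^{-1/2}$, the current at the umbilic point $p=q=0$ is $j_0=1/(1+\kappa)$. For $Q<-3/4$, that is $\kappa>2$, Ref.~\cite{PS} predicts two plateaux $(p,q)=(\pm p_*,0)$ with current $j_*$, where
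\begin{equation}
p_*^2=1-\frac{3}{4|Q|},\qquad j_*=\frac1{4|Q|},\qquad
\Delta\equiv j_*-j_0=\frac{(\kappa-2)^2}{4(\kappa^2-1)} .
\label{predicted}
\end{equation}

To the bond $k$ between sites $k$ and $k+1$ we attach a height $H_k$, with $H_{k-1}-H_k=\sigma_k$. It grows by the amount of charge $\sigma$ that crosses the bond to the right. A configuration is a \textit{valley} if $H_k\to\infty$ for $k\to\pm\infty$. Its bottom is $M=\min_kH_k$. The shock position is the leftmost bond with $H_k=M$, a marker also used for one species \cite{SY}.

By a \textit{U-shock} we mean a probability distribution on valleys, with shock position $0$ and $H_0=0$, which has three properties.

(A) It is stationary when viewed from the shock position.

(B) The density step persists at large distances on both sides:
\begin{equation}
\liminf_{\ell\to\infty}\ \frac1{\ell^2}\sum_{k=1}^{\ell}\av{H_{\pm k}}>0 .
\label{sharp}
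\end{equation}

(C) The current $J$ through the shock, defined by $\av{M(t)}=Jt$, exceeds $j_0$.

Property (A) is microscopic sharpness in the sense of Ref.~\cite{FKS}. If the profile $\av{\sigma_k}$ tends to $p_\pm$ for $k\to\pm\infty$, then (B) says that $p_->0>p_+$, which is the orientation seen in Ref.~\cite{PS}. It rules out the minimum of an ordinary rough interface, around which $H_k\sim|k|^{1/2}$. Property (C) is the gain in current reported there.

\medskip\noindent\textbf{Theorem 1.} \textit{For $Q\ge-3/4$ there is no U-shock. For $-1<Q<-3/4$ the following hold.}

\textit{(i) There is a U-shock with}
\begin{equation}
j_*-z\Delta\le J\le j_*,\qquad z=\min\left\{\frac8{15},\frac1{(\kappa-2)^2}\right\}.
\label{bounds}
\end{equation}

\textit{(ii) No Lax shock of the Euler equations with $p_->0>p_+$, whatever its velocity, carries a current in the range (\ref{bounds}).}

\textit{(iii) Consider the steady state of an open chain of $L$ sites, either between reservoirs $(p_*,0)$ and $(-p_*,0)$, or at maximal feeding with $Q<-8/9$. There are $c,\ell_0>0$, independent of $L$, such that the current is at least $j_0+c$, and for each $\ell\ge\ell_0$, with probability at least $c$, at most $\ell/2$ bonds have $H_k\le M+c\ell$.}
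\medskip

Maximal feeding means that all entrance and exit rates equal $1$. A reservoir is a virtual neighbouring site in a product state, as in Ref.~\cite{Popkov}. Part (iii) includes the value $Q=-0.9$ simulated in Ref.~\cite{PS}. The relative width $z\Delta/j_*=z(\kappa-2)^2/\kappa^2$ of the interval (\ref{bounds}) stays below $0.089$, and vanishes both for $Q\to-3/4$ and for $Q\to-1$.

\section{Current through a density step}
\label{current}

The homogeneous stationary states are product measures \cite{PS03}. A site has weight $e^{a\sigma+b\tau}$, multiplied by $\kappa$ if $\sigma=0$. With $Z=\cosh a+\kappa\cosh b$, the densities and the probability $y$ of $\sigma=0$ are
\begin{equation}
p=\frac{\sinh a}{Z},\qquad q=\frac{\kappa\sinh b}{Z},\qquad y=\frac{\kappa\cosh b}{Z}.
\end{equation}
They obey $(1-y)^2-p^2=\gamma(y^2-q^2)$. The current of $\tau$ is $-pq$, and
\begin{equation}
j=\partial_ap=1-y-p^2=y+Qy^2-\gamma q^2 .
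\label{j}
\end{equation}
Put $\lambda=1+Qy>0$. Then $\lambda\,dy=-p\,dp+\gamma q\,dq$, so the flux Jacobian in the variables $(p,q)$ is
\begin{equation}
Dj=\begin{pmatrix}p/\lambda-2p&-\gamma q/\lambda\\-q&-p\end{pmatrix}.
\label{jac}
\end{equation}
Since $\det(Dj+p)=-\gamma q^2/\lambda\le0$, the characteristic speeds satisfy
\begin{equation}
c_1\le-p\le c_2 .
\label{speeds}
\end{equation}

The first row of (\ref{jac}) shows that $j(p,q)\le j(p,0)$. On the line $q=0$ one has $y\le y_0=\kappa/(1+\kappa)$, hence $\lambda\ge\min\{1,1/\kappa\}$. For $Q\ge-3/4$ it follows that $\max j=j_0$. For $Q<-3/4$ we get instead
\begin{equation}
j\le j_0+\alpha p^2,\qquad j=j_*-|Q|(y-y_*)^2-\gamma q^2,
\label{jb}
\end{equation}
where $\alpha=\kappa/2-1$ and $y_*=1/(2|Q|)$.

The following statement connects these formulas with the dynamics. It is proved in Appendices \ref{flat} and \ref{construction}.

\medskip\noindent\textbf{Proposition.} \textit{Start the infinite system with $H_0=0$ and with $H_k/|k|$ tending in probability to a positive constant as $k\to\pm\infty$. Suppose that for some $V>j_0$ and every fixed $R$}
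\begin{equation}
\Big\langle\min_{|k|\le RT}H_k(T)\Big\rangle\ge VT-o(T),\qquad T\to\infty .
\label{hyp}
\end{equation}
\textit{Then a U-shock with $J\ge V$ exists. Moreover, every U-shock has $J\le\max j$.}
\medskip

The last sentence settles the case $Q\ge-3/4$ and the upper bound in (\ref{bounds}). From now on $Q<-3/4$. We verify (\ref{hyp}) for two initial states.

First take the product state with $b=0$ and chemical potential $a>0$ on the sites $k\le0$, and $-a$ on the others. Appendix \ref{identity} shows that for every bond and every time
\begin{equation}
\av{e^{-2aH_k(t)}}=e^{-2pt},
\label{exact}
\end{equation}
where $p$ is the initial density on the left. We sum over $|k|\le RT$ and apply Jensen's inequality. The left side of (\ref{hyp}) is then at least $[2pT-\ln(2RT+1)]/(2a)$. Choosing the value $a_*$ which belongs to $p_*$, we obtain (\ref{hyp}) with
\begin{equation}
V=\frac{p_*}{a_*}=j_*-\frac{|Q|}{a_*}\int_0^{a_*}(y-y_*)^2\,da .
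\label{V1}
\end{equation}
This exceeds $j_0$, since $y$ decreases from $y_0$ to $y_*$ and $|Q|(y_0-y_*)^2=\Delta$.

To estimate the integral, set $x=a/2$. The ratio $a^2/(y_0-y)$ is a positive multiple of $2x^2+(1+\kappa)x^2/\sinh^2x$. Because
\[
x\cosh x-\sinh x=\int_0^xt\sinh t\,dt\le\int_0^x\sinh^2t\cosh t\,dt=\tfrac13\sinh^3x,
\]
the derivative of $x^2/\sinh^2x$ is at least $-2x/3$. The ratio therefore increases with $a$ if $\kappa\le5$. In that case $y-y_*\le(y_0-y_*)(1-a^2/a_*^2)$, and (\ref{V1}) gives $V\ge j_*-\frac8{15}\Delta$.

Secondly take the fully packed step $H_k(0)=|k|$. Let $h_k$ be the height of a totally asymmetric exclusion process (TASEP) with $h_k(0)=\max\{-k,0\}$. It rises at rate $1$ when $h_{k-1}-1=h_k=h_{k+1}$. If $H\ge h$ everywhere and $H_k=h_k$ at such a bond, then $\sigma_k=1$ and $\sigma_{k+1}\le0$, so $H_k$ rises at rate $1$ or $2$. The two processes can thus be coupled so that $H\ge h$ for all times. Now $h_k\ge h_0$ for $k\le0$, and $h_0(t)/t\to1/4$ almost surely \cite{Rost}. Reflection gives the same bound for $k\ge0$. As $H\ge0$, (\ref{hyp}) holds with
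\begin{equation}
V=\frac14=j_*-\frac{\Delta}{(\kappa-2)^2},
\label{V2}
\end{equation}
which exceeds $j_0$ for $\kappa>3$, that is $Q<-8/9$. The better of the two initial states proves part (i).

For part (ii), consider a discontinuity of velocity $s$ with $p_->0>p_+$ and bulk currents $j_\pm$. The current through it is $J=j_\pm-sp_\pm$, and we assume $J\ge j_0+(1-z)\Delta$. Suppose that $s\le-p_-$. Applying (\ref{jb}) on the left and on the right gives
\[
(1-z)\Delta\le\alpha p_-^2+|s|p_-\le\frac\kappa2s^2,\qquad
|s|\le\frac{\min\{\Delta,\alpha p_+^2\}-(1-z)\Delta}{|p_+|}\le z\sqrt{\alpha\Delta}.
\]
The last fraction is largest at $\alpha p_+^2=\Delta$. Together these require
\[
\frac7{15}\le1-z\le\frac{\kappa(\kappa-2)}4z^2 .
\]
For $\kappa\le7/2$ the right side is at most $\frac{21}{16}(\frac8{15})^2=\frac{28}{75}$. For $\kappa\ge7/2$ it is at most $\kappa/[4(\kappa-2)^3]\le\frac7{27}$. Both are smaller than $\frac7{15}$, so $s>-p_-$. Reflection gives $s<-p_+$, and by (\ref{speeds})
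\begin{equation}
c_1(p_-,q_-)<s<c_2(p_+,q_+).
\end{equation}
A characteristic leaves the discontinuity on each side. This excludes Lax shocks of both families, including sonic ones.

We turn to the open chain, whose steady state is unique. Between the reservoirs $(\pm p_*,0)$ the identity (\ref{exact}) holds for every $L$, so the stationary current is at least (\ref{V1}). At maximal feeding $H_0$ and $H_L$ rise at rates $1-\sigma_1$ and $1+\sigma_L$. The coupling above then extends to the end bonds if $h$ is the open TASEP with entrance and exit rates $1/2$. The steady state of the latter is uniform, with current $1/4$, so the current is at least (\ref{V2}). The remaining assertion of part (iii) follows from these bounds, as shown at the end of Appendix \ref{flat}. This completes the proof of Theorem 1.

The same bounds constrain the bulk densities of the open chain. Let $p,q$ be measured in a window of $2N$ sites. A bar denotes the average over the steady state and the position of the window, with $L\to\infty$ and then $N\to\infty$ along any subsequences. By (\ref{jb}) and Eq.~(\ref{oneblock}) below,
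\begin{equation}
|Q|\,\overline{(y-y_*)^2}+\gamma\,\overline{q^2}\le j_*-V .
\end{equation}
We also have $p^2-p_*^2=(y_*-y)+(j_*-j)$ and $y_0-y_*=p_*^2+\Delta$. Between the reservoirs and for $Q\to-3/4$ this yields
\begin{equation}
\big|\,\overline{p^2}-p_*^2\,\big|\le\sqrt{8/15}\;p_*^2+O(p_*^4).
\end{equation}
The root mean square of $u-v$ therefore vanishes as $|Q+3/4|^{1/2}$, with the exponent predicted in Ref.~\cite{PS}.

\section{U-shock in bidirectional models}
\label{general}

Few of the special features of the two-chain model are needed for existence. Let each site have finitely many states $\xi$, and let neighbouring pairs change at rates $r(\xi\zeta\to\xi'\zeta')$ which conserve two independent particle numbers. Let $\tau$ be their sum and $\sigma$ their difference, scaled so that $|\sigma|\le1$. We make three assumptions.

(I) Product measures are stationary: there are weights $\pi(\xi)>0$ and a function $\chi$ with
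\begin{equation}
\sum_{\xi',\zeta'}\Big[r(\xi\zeta\to\xi'\zeta')-\frac{\pi(\xi')\pi(\zeta')}{\pi(\xi)\pi(\zeta)}\,r(\xi'\zeta'\to\xi\zeta)\Big]=\chi(\xi)-\chi(\zeta).
\label{balance}
\end{equation}

(II) There is no further conservation law: two configurations of a segment with the same particle numbers are connected by allowed transitions and their reversals.

(III) Rates and weights are invariant under space reflection combined with an involution of the site states which exchanges the species.

The two-chain model satisfies these with $\chi=\sigma$. We write $\nu_{a,b}$ for the product measure with site weights $\pi e^{a\sigma+b\tau}$. As a function of the densities it extends continuously to the boundary of the density domain, and so does $j$. We now define $j_0$ as the maximum of $j$ on the symmetry line $p=0$. The definition (A)--(C) carries over. So does the Proposition, since the Appendices use only (I)--(III). Following Ref.~\cite{PS}, an umbilic point is called \textit{isolated} if no characteristic speed vanishes at any other point nearby.

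\medskip\noindent\textbf{Theorem 2.} \textit{Assume (I)--(III), and let $j_0$ be attained at an interior point of the density domain. This point is umbilic, with $c_1=c_2=0$. If it is isolated, a U-shock exists.}
\medskip

To prove this, let $G(a,b)$ be the mean of $\chi$ under $\nu_{a,b}$. Multiplying (\ref{balance}) by $\sigma(\xi)$ or $\tau(\xi)$ and averaging shows that the two currents are $\partial_aG$ and $\partial_bG$. This is the known current symmetry \cite{TV,GS}. The flux Jacobian is thus the Hessian $G''$ times the inverse covariance matrix of the charges, and $c_1c_2$ has the sign of $\det G''$.

By (III) we may add a constant to $\chi$ so that $G$ is odd in $a$. The symmetry line is $a=0$, and on it $G_{aa}=G_{bb}=0$. At a maximum $b_0$ of $j=G_a(0,b)$ also $G_{ab}=0$. Hence the whole flux Jacobian vanishes there.

If this point is isolated, $\det G''\ne0$ in a punctured disc around it. On the symmetry line $\det G''=-G_{ab}^2$, so $\det G''<0$ throughout the punctured disc. In particular, no function that differs from $G$ by a linear term has a local maximum there.

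We claim that the smooth function $U=G/a-j_0$ is positive somewhere in the half $a>0$ of the disc. Suppose not. A zero of $U$ with $a>0$ would be a local maximum of $G-j_0a$. A zero with $a=0$ and $b\ne b_0$ would be a second umbilic point. Hence $U\le-c<0$ on a small closed semicircle around $(0,b_0)$. The function $a(U+c)$ is then nonpositive on the boundary of the enclosed half-disc, but positive for small $a>0$ at $b=b_0$. It has an interior maximum, which is a contradiction.

We can therefore choose $a>0$ and $b$ with $G(a,b)/a>j_0$. For the step from $\nu_{a,b}$ to $\nu_{-a,b}$, the identity (\ref{exact}) holds with $p$ replaced by $G(a,b)$, see Appendix \ref{identity}. As before this gives (\ref{hyp}) with $V=G(a,b)/a$, and the Proposition yields Theorem 2.

Neither particle-hole symmetry nor a nondegeneracy condition on the umbilic point has been used.

\section{Conclusions}

We have shown that the U-shock exists as a stationary state of the two-chain model, seen from the shock position, with the threshold $Q=-3/4$ proposed in Ref.~\cite{PS}. Its current rules out a description as a Lax shock. The conjectured link between isolated umbilic points and U-shocks holds for the umbilic point of maximal current in all models satisfying (I)--(III).

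Several parts of the numerical picture remain unproved. We have not shown that $J=j_*$, that the U-shock is unique, or that it approaches homogeneous plateaux with densities $\pm p_*$. In the open chain we do not locate the bottom of the valley, and so cannot exclude that it stays near a boundary. The interval $-8/9\le Q<-3/4$ is covered on the infinite lattice and between reservoirs, but not in the open chain at maximal feeding. The exclusion of Lax shocks is proved for the two-chain model only.

The estimate of Appendix \ref{flat} needs only a bound on the total entropy production. It may therefore be useful for other shocks in systems without an order-preserving coupling.

\appendix

\section{An exact identity for the height}
\label{identity}

Identities of the type (\ref{exact}) are known for last passage percolation \cite{EJS} and for the exclusion process \cite{LS}, and are related to the antishock measures of Ref.~\cite{BS}. We derive the version needed here from (\ref{balance}).

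Take a finite chain whose end sites interact with virtual neighbours drawn from $\nu_{a,b}$ on the left and $\nu_{-a,b}$ on the right. Let $\mu_k$ be the product measure which equals $\nu_{a,b}$ to the left of bond $k$ and $\nu_{-a,b}$ to the right. In the gain terms of the master equation, give each transition that raises $H_k$ by $d$ the extra weight $e^{-2ad}$. Such a transition changes the ratio $\mu_k/\prod_i\pi(\xi_i)$ by the same factor. Transitions on other interior bonds leave this ratio unchanged.

Apply the weighted master operator to $\mu_k$. By (\ref{balance}), gain minus loss on any bond $i$ equals $[\chi(\xi_{i+1})-\chi(\xi_i)]\mu_k$. On the two end bonds the virtual site is averaged. The sum telescopes to $[G(-a,b)-G(a,b)]\mu_k$. Thus $\mu_k$ is an eigenvector, and
\[
\av{e^{-2a[H_k(t)-H_k(0)]}}_{\mu_k}=e^{-2G(a,b)t}.
\]
By (III) the measures $\nu_{\pm a,b}$ have the same normalization. With $H_0(0)=0$ we therefore have $\mu_k=e^{-2aH_k(0)}\mu_0$, and
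\begin{equation}
\av{e^{-2aH_k(t)}}_{\mu_0}=e^{-2G(a,b)t}.
\end{equation}
The change of any one height is dominated by twice a Poisson variable with mean proportional to $t$. The identity therefore survives the limit of an infinite lattice. In the two-chain model $G=p$.

\section{A flat bottom cannot exceed the umbilic current}
\label{flat}

We examine the growth of a regularized minimum, as in the theory of viscosity solutions \cite{CL}, and control its neighbourhood by the entropy method \cite{GPV,KL}. The difficulty is that the minimum might select a place which is far from local equilibrium. The regularization is chosen so that it cannot do so unless the valley is sharp.

Consider sites $1,\dots,L$ and bonds $0,\dots,L$, forming either an open chain or a part of the infinite lattice. The minimum $M$ and all sums over bonds refer to this segment. Constants $C$ depend only on the model.

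\textit{Entropy production.} Write the distribution of the segment as $f\nu$ with $\nu=\nu_{0,0}$, and put
\[
D=\sum_{\omega,\omega'}\nu(\omega)\,r(\omega\to\omega')\big[\sqrt{f(\omega')}-\sqrt{f(\omega)}\big]^2,
\]
where the transitions are those on interior bonds. The relative entropy $S=\sum\nu f\ln f$ lies between $0$ and $CL$. In its time derivative we use $f\ln(f'/f)\le f'-f-(\sqrt{f'}-\sqrt f)^2$. By (\ref{balance}) the terms $f'-f$ of the interior bonds telescope to a bounded quantity. The end bonds change one site at bounded conditional rates and contribute at most $C$. Hence $dS/dt\le C-D$. Since $D$ is convex in $f$, the distribution averaged over the times $[0,T]$ satisfies
\begin{equation}
D\le C(1+L/T).
\label{D}
\end{equation}
In a steady state $D\le C$.

\textit{The regularized minimum.} Let $0<\epsilon<1$, let $N\ge1/\epsilon$ be an integer, and let $0<\theta\le1/N$. Define
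\[
\phi_k=-N\ln\sum_le^{-(H_l+\epsilon|l-k|)/N},\qquad
\Phi=-\frac1\theta\ln\sum_ke^{-\theta\phi_k},\qquad
W_\theta=\theta\sum_ke^{-\theta(H_k-M)} .
\]
The quantity $W_\theta$ measures flatness. For a V-shaped valley it stays bounded as $\theta\to0$. The weights
\[
A_l=\frac{\partial\Phi}{\partial H_l}=\sum_ke^{-\theta(\phi_k-\Phi)}\,e^{-(H_l+\epsilon|l-k|-\phi_k)/N}
\]
are positive, sum to $1$, and depend only on height differences. If no height changes by more than $d$, each $A_l$ changes by a factor of at most $e^{2d/N}$. Also
\begin{equation}
\Big|\ln\frac{A_{l+i}}{A_l}+\frac{H_{l+i}-H_l}{N}\Big|\le\frac{\epsilon|i|}{N}.
\label{shift}
\end{equation}

Since $H_l+\epsilon|l-k|\ge\phi_k$, replacing $1/N$ by $\theta$ in the formula for $A_l$ gives the upper bound $3e^{\theta(\Phi-H_l)}/(\epsilon\theta)$. Since $\phi_k\le H_k$, we have $e^{\theta(M-\Phi)}\ge W_\theta/\theta\ge1$. Combining these, and also summing the upper bound over $l$, we find
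\begin{equation}
A_l\le\frac3{\epsilon W_\theta},\qquad
0\le M-\Phi\le\frac1\theta\ln\frac{3W_\theta}{\epsilon\theta^2}.
\label{Amax}
\end{equation}

Let $w_l$ be the expected rate of change of $H_l$ in a given configuration, and $\dot\Phi$ that of $\Phi$. A transition changes one height by at most $2$, so
\begin{equation}
\dot\Phi=\sum_lA_lw_l+O(1/N),\qquad|\dot\Phi|\le C.
\label{drift}
\end{equation}

\medskip\noindent\textbf{Lemma.} \textit{Given $\eta>0$ and $D_0$, there are $\epsilon,N,\Gamma$ such that for all $L$, all $\theta\le1/N$ and all distributions with $D\le D_0$,}
\begin{equation}
\big\langle(\dot\Phi-j_0)_+\,\ind\{W_\theta>\Gamma\}\big\rangle\le\eta .
\label{lemma}
\end{equation}

\noindent\textit{Proof.} Let $p_l,q_l$ be the densities on the $2N$ sites around bond $l$. Let $\bar w_l$ be the mean of $w_{l+i}$ over $0\le i<\epsilon N$. Call $l$ \textit{good} if $N\le l\le L-N$ and
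\begin{equation}
|H_{l\pm N}-H_l\pm Np_l|\le\epsilon N,\qquad|\bar w_l-j(p_l,q_l)|\le\epsilon .
\label{good}
\end{equation}
Let $B$ be the total weight $\sum A_l$ of the other, \textit{bad}, bonds.

We use the equivalence of ensembles \cite{KL,TV}. Condition $\nu$ on the particle numbers in the window. Uniformly in these numbers, the fractions of the site states then approach in probability, as $N\to\infty$, those of the product measure with the same densities. Given the fractions, all orderings are equally likely. By the law of large numbers for sampling without replacement, (\ref{good}) fails with conditional probability at most $\epsilon$ once $N$ is large.

\textit{Step 1.} By (\ref{shift}), the weights vary by a factor $1+O(\epsilon)$ over $\epsilon N$ bonds. Shifting the summation index, we may thus replace $w_l$ by $\bar w_l$. Terms near the ends belong to bad bonds, and we obtain
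\begin{equation}
\sum_lA_lw_l=\sum_{l\ \rm good}A_l\,j(p_l,q_l)+O(\epsilon+B).
\label{step1}
\end{equation}

\textit{Step 2.} For good $l$, (\ref{shift}) and (\ref{good}) give $A_{l+N}+A_{l-N}\ge2e^{-2\epsilon}A_l\cosh p_l$. The left sides sum to at most $2$. With $\cosh p\ge1+p^2/2$ it follows that
\[
\sum_{l\ \rm good}A_lp_l^2\le2(e^{2\epsilon}-1+B).
\]
By continuity there is a constant $K$, depending on $\eta$, with $j\le j_0+\eta/2+Kp^2$ on the whole density domain. Hence
\begin{equation}
\dot\Phi\le j_0+\eta/2+C(1+K)(\epsilon+B).
\label{step2}
\end{equation}

\textit{Step 3.} Let $E_l$ and ${\rm Var}_l$ be mean and variance under $\nu$, given the particle numbers in the window around $l$ and the configuration outside. Splitting $\sqrt f$ into its mean and a remainder gives
\[
E_l\big[f\,\ind\{l\ {\rm bad}\}\big]\le2\epsilon E_lf+2\,{\rm Var}_l\sqrt f .
\]
By (II) the Poincar\'e inequality on a finite connected graph applies to each window. Each bond lies in at most $2N$ windows, so the $\nu$-average of $\sum_l{\rm Var}_l\sqrt f$ is at most $C_ND$, with $C_N$ independent of $L$.

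Rearranging the window changes only the heights inside it, by at most $2N$. The maximum $\hat A_l$ of $A_l$ over all rearrangements is therefore at most $e^4A_l$. By (\ref{Amax}), $A_l\ind\{W_\theta>\Gamma\}\le\min\{\hat A_l,\delta\}$ with $\delta=3/(\epsilon\Gamma)$. This bound can be taken outside $E_l$. We use $\hat A_l$ for the term $2\epsilon E_lf$, and $\delta$ for the variance and for the $2N$ bonds near the ends. The result is
\begin{equation}
\big\langle B\,\ind\{W_\theta>\Gamma\}\big\rangle\le2e^4\epsilon+2\delta\,(C_ND+N).
\label{step3}
\end{equation}
Choose first $\epsilon$ small, then $N$ large, and finally $\Gamma$ large. Then (\ref{step2}) and (\ref{step3}) give (\ref{lemma}). \hfill$\square$
\medskip

\textit{Consequences.} Suppose $\av{\dot\Phi}\ge V>j_0$. With $\eta=(V-j_0)/2$, the Lemma and $|\dot\Phi|\le C$ imply
\begin{equation}
P(W_\theta\le\Gamma)\ge c>0\qquad\text{for all }\theta\le1/N.
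\label{prob}
\end{equation}
On this event at most $e\Gamma/\theta$ bonds have $H_k\le M+1/\theta$. In the steady state of an open chain $\Phi-H_0$ is bounded, so $\av{\dot\Phi}$ equals the stationary current. The choice $\theta=2e\Gamma/\ell$ then proves Theorem 1(iii).

Steps 1 and 3 also apply to the constant weights $A_l=\delta=1/(L+1)$, without the indicator. For $D\le D_0$ they give
\begin{equation}
\frac1{L+1}\sum_l\av{w_l}=\frac1{L+1}\sum_{l=N}^{L-N}\av{j(p_l,q_l)}+O(\epsilon)+o(1),\qquad L\to\infty .
\label{oneblock}
\end{equation}
The bottom of a valley lies below the mean height of any fixed segment. Averaging over a time $T\to\infty$, and then letting $L\to\infty$ and $\epsilon\to0$, we conclude from (\ref{D}) and (\ref{oneblock}) that every U-shock has $J\le\max j$.

\section{Construction of the stationary state}
\label{construction}

It remains to prove the existence part of the Proposition. The lowest point may jump between distant valleys, so we keep all of them in the limit. This follows the idea of the compactification in Refs.~\cite{MV,BC}.

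\textit{The limit.} Use the segment $|k|\le RT$. Each height changes at a bounded rate. We can therefore fix $R$ so large that, with probability tending to $1$, both end heights exceed $H_0+T$ at all times up to $2T$. Let $t$ be uniform in $[0,T]$. By (\ref{D}), $D$ is bounded uniformly in $T$. By (\ref{hyp}) and (\ref{Amax}), for any fixed parameters,
\[
\av{\dot\Phi}=\av{\Phi(T)-\Phi(0)}/T\ge V-o(1).
\]

Rank the bonds $k_1,k_2,\dots$ by increasing height, breaking ties from the left. Their depths $d_i=H_{k_i}-M$ satisfy $d_i\le i$, because $|\sigma|\le1$. Let $\Xi(t)$ list the depths, the separations $k_i-k_{i'}$, the configurations seen from each $k_i$, and the values of $W_\theta$, $\dot\Phi$ and $M-\Phi$. Here $\theta$ runs through $1/2,1/4,\dots$, and $(\epsilon,N)$ through the choices of the Lemma for a sequence $\eta\to0$. With infinite values admitted, $\Xi$ lies in a compact metric space. Its law converges along a subsequence $T\to\infty$, and $P$ now denotes the limit. Each $k_i$ recedes infinitely far from the ends of the segment.

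Fix $t_1>0$ and put $t'=t+t_1$. Then $\Xi(t')$ has the same limit law as $\Xi(t)$. Along a further subsequence they converge jointly, together with the separations between old and new ranked bonds, the evolution around each $k_i$, and the increments of $M$ and $\Phi$. Since the rates are local and bounded, the configuration around each $k_i$ evolves in the limit by the dynamics of the infinite lattice, conditionally on $\Xi(t)$.

\textit{An invariant event.} The bounds (\ref{lemma}) and (\ref{prob}) pass to the limit. By Fatou's lemma the event
\[
\mathcal E=\Big\{\liminf_{\theta\to0}W_\theta<\infty\Big\}
\]
has probability at least $c$. For any fixed $\Gamma$ also
\begin{equation}
P(\mathcal E^c,\ W_\theta\le\Gamma)\to0\qquad\text{as }\theta\to0.
\label{off}
\end{equation}

Let $\delta H_k$ be the change of $H_k$ between $t$ and $t'$. Since $M(t')\le H_{k_1}(t')$,
\[
W_\theta(t')\le\theta\sum_ie^{-\theta d_i}e^{|\delta H_{k_i}|+|\delta H_{k_1}|}.
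\]
Given the configuration at time $t$, the mean of the right side is at most $C'W_\theta(t)$, where $C'$ depends on $t_1$. This inequality persists in the limit. By Fatou's lemma, $\mathcal E$ at time $t$ almost surely implies $\mathcal E$ at time $t'$. The two events have equal probability, so they coincide.

\textit{Stationarity.} On $\mathcal E$ all $W_\theta$ are finite, because $W_\theta/\theta$ is monotone in $\theta$. Every bond of finite depth thus has finite rank. Group the ranked bonds into classes of finite mutual separation. Each class is a complete copy of the lattice and forms a valley. A valley whose bottom has depth $d$ contributes at least $e^{-\theta d}$ to $W_\theta$, again because $|\sigma|\le1$. The number of valleys is therefore at most $\liminf W_\theta$, and is finite.

We have $ie^{-d_i/2}\le2W_{1/2}$. Given the configuration at time $t$, Markov's inequality bounds the probability that some bond of rank above $I$ has $H_k(t')\le M(t)+d$ by
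\[
C'e^d\sum_{i>I}e^{-d_i}\le4C'e^dW_{1/2}^2\sum_{i>I}i^{-2}.
\]
For $I=0$ this shows that $M$ drops by at most a finite amount, so no valley is lost. For $I\to\infty$ it shows that every bond of finite rank at time $t'$ had finite rank at time $t$, so no valley is gained. The valleys at time $t'$ are thus exactly the evolved valleys of time $t$.

Now condition on $\mathcal E$, select one valley uniformly at random, and view it from its shock position. After the time $t_1$ it is again a uniformly selected valley of a system with the same law. Its distribution has property (A).

\textit{The density step.} If the selected valley has depth $d$, its own $W_\theta$ is at most $e^{\theta d}$ times that of the whole system. By (\ref{prob}) and (\ref{off}), for all small $\theta$ it is at most $e\Gamma$ with probability at least $c/2$. In that case at most $e^2\Gamma/\theta$ of its bonds lie within $1/\theta$ of its bottom. For large $\ell$ choose $\theta$ with $2e^2\Gamma\le\theta\ell<4e^2\Gamma$. Then at least half of $H_1,\dots,H_\ell$ exceed $\ell/(4e^2\Gamma)$, and likewise on the left. All heights are nonnegative in every configuration, so (B) follows.

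\textit{The current.} Let $\delta\Phi=\Phi(t+1)-\Phi(t)$, whose second moment is bounded uniformly in $T$. For a continuous function $\psi$ of $\Xi(t)$,
\[
\av{\psi\,\delta\Phi}=\int_0^1\av{\psi\,\dot\Phi(t+t_1)}\,dt_1 .
\]
Take the limit $T\to\infty$ and let $\psi$ approximate $\ind_{\mathcal E}$ in mean. The invariance of $\mathcal E$ gives $\av{\ind_{\mathcal E}\,\delta\Phi}=\av{\ind_{\mathcal E}\,\dot\Phi}$.

Let $Y$ be the mean of the bottom heights of the valleys, minus $\Phi$. By (\ref{Amax}) it is finite on $\mathcal E$, and it has the same law there at times $t$ and $t+1$. Its increment has an integrable positive part, since a bottom rises by no more than the height at its initial position. The increment of $Y$ truncated to $[-n,n]$ has mean zero. Monotone convergence of the positive and negative parts, as $n\to\infty$, shows that the increment of $Y$ is integrable with mean zero.

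The bottom of the selected valley therefore rises on average as fast as $\Phi$. By (\ref{lemma}),
\[
J\,P(\mathcal E)=\av{\ind_{\mathcal E}\,\dot\Phi}\ge V-j_0P(\mathcal E^c)-\eta-C\,P(\mathcal E^c,\ W_\theta\le\Gamma).
\]
Let $\theta\to0$, using (\ref{off}), and then $\eta\to0$. Since $V>j_0$, we obtain $J\ge V$. This proves (C) and completes the proof of the Proposition.

\end{document}
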